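\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\hd}{\mathbb H^2}
\newcommand{\pain}{\partial_\infty}
\newcommand{\ov}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\diver}{div}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title[The asymptotic Plateau problem]{A barrier theorem and the asymptotic Plateau problem in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

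\begin{abstract}
Let $X$ be the universal cover of a closed manifold of nonpositive curvature and rank one. We prove that every common boundary $\Gamma$ of two complementary open sets of the sphere at infinity is spanned by a complete area-minimizing hypersurface. Its asymptotic boundary contains $\Gamma$, and can exceed it only by points at Tits distance at most $2\pi$ from $\Gamma$. These points form a nowhere dense set.

There is no excess when $X$ has isolated flats, while for some graph manifolds an excess is unavoidable. We deduce that a closed manifold of nonpositive curvature has rank one if and only if every nonempty open set at infinity contains the asymptotic boundary of an area-minimizing hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we solve the asymptotic Plateau problem for hypersurfaces in the universal cover $X$ of any closed manifold $M$ of nonpositive curvature and rank one, up to an exceptional set which cannot be removed in general. Rank one means only that some geodesic carries no nonzero perpendicular parallel Jacobi field. Thus $X$ may contain flats, and open pieces of $\hd\times\R$. Let $\Gamma\subset\pain X$ be the common boundary of two complementary open sets, for instance a Jordan curve when $\dim X=3$. Our main result, Theorem \ref{T.main}, gives an area-minimizing hypersurface $\Sigma$ with
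$$
\Gamma\subset\pain\Sigma\subset\{\xi\in\pain X:\ \Td(\xi,\Gamma)\leq 2\pi\},
$$
where $\Td$ is the Tits metric. The set on the right is nowhere dense, and it differs from $\Gamma$ by a null set of the Patterson--Sullivan measure. The dimension is arbitrary, and the area may be measured with the lift of any Riemannian metric of $M$.

If $X$ has isolated flats, we prove that $\pain\Sigma=\Gamma$ and that $\Sigma$ stays at a uniformly bounded distance from the cone over $\Gamma$ (Theorem \ref{T.exact} and Corollary \ref{C.flats}). On the other hand, we exhibit a graph manifold and Jordan curves at infinity which admit no such exact solution (Proposition \ref{P.graph}).

The hypothesis on the rank is sharp. When the rank is at least two, some open set of $\pain X$ contains the asymptotic boundary of no area-minimizing hypersurface (Theorem \ref{T.asymp}). Hence the Plateau problem at infinity characterizes rank one (Corollary \ref{C.rank}).

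Our starting point is the contrast, pointed out by R. Sa Earp and E. Toubiana \cite{ST}, between two model spaces. In $\mathbb H^3$ every Jordan curve at infinity bounds a minimal surface, by the work of M. Anderson \cite{An1,An2}. In $\hd\times\R$ many curves bound none; see \cite{ST} and the later papers \cite{KM,Co}. Anderson's theorem was extended, in every codimension, to pinched negative curvature and to Gromov hyperbolic manifolds of bounded geometry by M. Gromov, V. Bangert and U. Lang \cite{Gr2,BL,La}, and to manifolds strictly convex at infinity in \cite{CHR}. The behaviour of minimal varieties in nonpositive curvature is a question of Gromov \cite[\S 8.3]{Gr1}. B. Kleiner and U. Lang \cite{KL} solved the problem for varieties whose dimension is that of the largest flats and whose data are cycles in the Tits boundary. Our data are not subject to such a condition. The analogue of our theorem for harmonic functions is due to W. Ballmann \cite{Ba1}.

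In the absence of convex barriers and of hyperbolicity, we use the approximate solution as its own barrier. Suppose that one of its sides passes through a bottleneck of $X$. Beyond the bottleneck this side has exponential volume growth, so it overlaps many of its translates under $\pi_1(M)$. A cut and paste inequality then forces it to reach the boundary data of one of these translates, and so to pass through twice as many bottlenecks. Since the approximate solution is bounded, this cannot go on forever. This gives the Barrier Theorem of Section \ref{S.barrier}.

\section{An asymptotic theorem}

In this section we fix the notation and prove the nonexistence result in higher rank.

Throughout, $M=X/G$ is a closed connected manifold of nonpositive sectional curvature and dimension $n\geq2$, and $X$ is simply connected. We give $\ov X=X\cup\pain X$ the cone topology. For $S\subset X$ we write $\ov S$ for its closure in $X$, and $\pain S$ for the set of its accumulation points in $\pain X$. We fix $o\in X$ and set $|x|=d(o,x)$. For a closed set $C\subset\pain X$ we put
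$$
N_\theta(C)=\{\xi\in\pain X:\ \Td(\xi,C)\leq\theta\}.
$$
A \emph{Tits component} is a class of points at finite Tits distance from each other. A point is \emph{isolated} if it forms a Tits component by itself. We use the following classical facts.

\begin{itemize}
\item[(T1)] $\Td$ is a length metric with values in $[0,\infty]$. Its topology is finer than the cone topology, and it is lower semicontinuous for the cone topology; in particular $N_\theta(C)$ is closed. If $x_i\to\xi$ and $y_i\to\eta$, then $\min\{\Td(\xi,\eta),\pi\}$ is at most the lower limit of the comparison angles at $o$ between $x_i$ and $y_i$. See \cite[II.4]{Ba2} and \cite[II.9]{BH}.

\item[(T2)] If $C^-,C^+\subset\pain X$ are closed and $\Td(C^-,C^+)>\pi$, there exist $L>0$ and neighborhoods of $C^-$ and $C^+$ in $\ov X$ such that every segment joining these neighborhoods meets the ball $B(o,L)$. For two points this is \cite[II.4.11 and III.3.1]{Ba2}, and the general case follows by compactness.

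\item[(T3)] If $M$ has rank one, the isolated points are dense in $\pain X$ and $G$ contains a nonabelian free group \cite[III.3.3--III.3.5]{Ba2}. In general, a non-Euclidean de Rham factor of $X$ either has rank one, and then isolated points are dense in its sphere at infinity, or is a symmetric space of noncompact type and rank at least two. This is the rank rigidity theorem \cite{Ba2,BS}; it applies to the factors because their isometry groups satisfy the duality condition.
\end{itemize}

\begin{lemma}\label{L.angle}
Suppose that $x_i\to\xi\in\pain X$, $y_i\to\eta\in\pain X$ and $d(x_i,y_i)\leq|y_i|+1$. Then $\Td(\xi,\eta)\leq\pi/2$.
\end{lemma}

\begin{proof}
The cosine of the comparison angle at $o$ is at least $-(2|y_i|+1)/(2|x_i||y_i|)$, which tends to $0$. Apply (T1).
\end{proof}

A set of locally finite perimeter is \emph{minimizing} in an open set $\Omega$ if no modification with compact support in $\Omega$ lowers its perimeter. A set $E$ minimizing in $X$ is taken to be open, with $\partial E$ equal to the support of its perimeter measure. We call $\partial E$ an \emph{area-minimizing hypersurface} if it is nonempty. It is smooth outside a closed set of dimension at most $n-8$, and it is smooth at any point where it touches a $C^2$ hypersurface from one side. Sequences of minimizing sets subconverge in $L^1_{\rm loc}$ to minimizing sets, with local Hausdorff convergence of the boundaries. See \cite[\S\S 34--37]{Si}.

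\begin{theorem}[Asymptotic Theorem in higher rank]\label{T.asymp}
If $M$ has rank at least two, there is a nonempty open set $O\subset\pain X$ such that no area-minimizing hypersurface $\Sigma$ satisfies $\pain\Sigma\subset O$.
\end{theorem}

\begin{proof}
By (T3) one of the following two cases occurs.

\smallskip
\emph{Case 1. $X=X_1\times X_2$, where $X_1$ is a line or a symmetric space of noncompact type and rank at least two, and $X_2$ may be a point.}

It is enough to find a smooth submersion $f:X\to\R$, whose levels are connected unbounded minimal hypersurfaces, and a point $\xi\in\pain X$ with $\liminf_{x\to\xi}f(x)/|x|>0$. Indeed, if $\pain\Sigma$ lies in a small neighborhood $O$ of $\xi$, then $f|_\Sigma$ is proper and attains its minimum. By the maximum principle $\Sigma$ contains a whole level of $f$, which contradicts properness.

We take for $f$ a function on $X_1$, and $\xi\in\pain X_1$. If $X_1$ is a line, its coordinate will do. Otherwise write the points of $X_1$ in Iwasawa form $x=u\exp(H(x))o_1$, with $u$ in the nilpotent factor and $H(x)\in\mathfrak a$. Let $\varrho\in\mathfrak a$ be half the sum of the positive roots, counted with multiplicities. For a unit vector $v$ in the positive chamber, $b_v=-\langle v,H\rangle$ is a Busemann function and $\Delta b_v=2\langle\varrho,v\rangle$. Choose two such vectors $v\neq w$ with $\langle\varrho,v\rangle=\langle\varrho,w\rangle$, and set $f=b_v-b_w$. Then $f$ is harmonic and $|\nabla f|=|v-w|$, so its levels are minimal. They are orbits of a connected noncompact group; these foliations appear in \cite{BT}.

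Let $\xi$ be the end point of the ray $\exp(-tv)o_1$, and let $x\to\xi$. By convexity, $b_v(x)/|x|\to1$. Write $x=k\exp(-Y)o_1$, where $k$ fixes $o_1$ and $Y$ lies in the closed positive chamber. Then $Y/|x|\to v$. By Kostant's convexity theorem \cite{Ko}, $H(x)$ lies in the convex hull of the Weyl orbit of $-Y$, so that $b_w(x)\leq\langle w,Y\rangle$. Therefore $\liminf f(x)/|x|\geq1-\langle v,w\rangle>0$.

\smallskip
\emph{Case 2. $X$ has no Euclidean factor and $X=X_1\times X_2$, where $X_1$ is a de Rham factor of rank one and $X_2$ is not a point.}

Passing to a subgroup of finite index, we may assume that $G$ preserves the splitting. Let $O_\e$ be the set of end points of the rays with velocity $(v_1,v_2)$, $|v_1|<\e|v_2|$. Suppose that each $O_\e$ contains the asymptotic boundary of an area-minimizing hypersurface $\Sigma_\e$. Set $\varphi=(1+d(o_1,\cdot)^2)^{1/2}$ on $X_1$. The function $\varphi(z_1)-2\e\,d(o_2,z_2)$ tends to $-\infty$ along $\Sigma_\e$, so it has a maximum at some $x^\e\in\Sigma_\e$. Thus
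$$
\varphi(z_1)-\varphi(x_1^\e)\leq2\e\,d(z,x^\e),\qquad z\in\Sigma_\e .
$$
Move $x^\e$ into a fixed compact set by $G$, and let $\e\to0$ along a subsequence. We obtain an area-minimizing hypersurface $\Sigma$ and a point $x\in\Sigma$ such that $\psi(z_1)\leq\psi(x_1)$ for $z\in\Sigma$. Here $\psi$ is either $(1+d(p,\cdot)^2)^{1/2}$ for some $p\in X_1$, or a Busemann function of $X_1$. In both cases $\psi$ is convex and $C^2$ \cite{HI}.

As $\dim X_1\geq2$, the hypersurface $\Sigma$ is not contained in $\{p\}\times X_2$. So $S=\{\psi=\psi(x_1)\}$ is a sphere or a horosphere of $X_1$. At each point of contact with $S\times X_2$, the hypersurface $\Sigma$ is smooth and the subharmonic function $\psi|_\Sigma$ has a maximum. By connectedness $S\times X_2\subset\Sigma$. Thus $S$ is minimal and bounds a convex set, hence is totally geodesic. This excludes a sphere. If $S$ is a horosphere, every ray from $x_1$ which enters the horoball never meets $S$ again. By Lemma \ref{L.angle} its end point is at Tits distance at most $\pi/2$ from the center of $S$. These end points fill an open subset of $\pain X_1$, which contradicts the density of the isolated points.
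\end{proof}

\section{Subsolutions}

From now on $M$ has rank one. We also fix an arbitrary second Riemannian metric on $M$, possibly equal to the first. \emph{Volume, area and perimeter refer to the second metric. Distances, balls, segments and the sphere at infinity still refer to the metric of nonpositive curvature.}

By (T3) the group $G$ is not amenable. Hence \cite{Br} there is $h>0$ such that
\begin{equation}\label{E.cheeger}
h\vol(K)\leq\Per(K)\qquad\text{for every bounded measurable }K\subset X.
\end{equation}

\begin{definition}[Subsolutions]
A set $F\subset X$ of locally finite perimeter is a \emph{subsolution} in the open set $\Omega$ if $\Per(F;B)\leq\Per(F\setminus K;B)$ whenever $K\Subset\Omega$ and $B$ is a ball with $K\Subset B$. Discarding a null set, we always assume that every ball centered in $\ov F$ meets $F$ in positive volume.
\end{definition}

\begin{remark}\label{R.sub}
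An equivalent condition is
\begin{equation}\label{E.sub}
\Per(K\setminus F)\leq\Per(K)\qquad\text{for all }K\Subset\Omega.
\end{equation}
Indeed, a subsolution satisfies \eqref{E.sub} because
$$
\Per(F\setminus K;B)+\Per(K\setminus F;B)\leq\Per(F;B)+\Per(K;B).
$$
Conversely, given $K_0\Subset\Omega$, choose a smooth open set $\Omega'$ with $K_0\Subset\Omega'\Subset\Omega$ and apply \eqref{E.sub} to $K=K_0\cup(\Omega'\setminus F)$. The terms on $\partial\Omega'$ cancel, leaving $\Per(F;\Omega')\leq\Per(F\setminus K_0;\Omega')$.

For a Lipschitz open set $K$, condition \eqref{E.sub} says that $\Per(F;K)$ is at most the area of the inner trace of $F$ on $\partial K$. This bounds the perimeter locally. Moreover \eqref{E.sub} passes to $L^1_{\rm loc}$ limits by lower semicontinuity. So a sequence of subsolutions in open sets exhausting $X$ subconverges to a subsolution in $X$.
\end{remark}

\begin{lemma}[Exponential growth]\label{L.growth}
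There are $c,\delta>0$ with the following property. If $\rho\geq1$, $x\in\ov F$ and $F$ is a subsolution in $B(x,\rho)$, then $\vol(F\cap B(x,\rho))\geq c\,e^{\delta\rho}$.
\end{lemma}

\begin{proof}
Set $v(r)=\vol(F\cap B(x,r))>0$. By Remark \ref{R.sub} and the coarea formula, for almost every $r<\rho$ we have
$$
\Per(F\cap B(x,r))\leq2\area(F\cap\partial B(x,r))\leq Cv'(r),
$$
where $C$ depends only on the two metrics. The unit balls of $X$ are uniformly bi-Lipschitz to a Euclidean ball. So the Euclidean isoperimetric inequality gives $v^{(n-1)/n}\leq C'v'$ on $(0,1)$, and hence a uniform lower bound for $v(1)$. On $(1,\rho)$ we integrate the inequality $hv\leq Cv'$ given by \eqref{E.cheeger}.
\end{proof}

The next lemma takes the place of the maximum principle. Inequality \eqref{E.three} is the continuous form of a well known inequality for cuts in graphs, see \cite[\S6]{Lo}.

\begin{lemma}[Three subsolutions]\label{L.three}
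Let $F_i$ be a subsolution in $\Omega_i$, $i=1,2,3$. Assume that $F_i\cap F_j\Subset\Omega_i\cap\Omega_j$ for $i\neq j$. Then $K=F_1\cap F_2\cap F_3$ has zero volume.
\end{lemma}

\begin{proof}
Let $F_i'$ be the part of $F_i$ which lies in neither of the other two sets. Let $B$ be a ball containing the closures of the sets $F_i\cap F_j$. We claim that
\begin{equation}\label{E.three}
\Per(K;B)+\sum_{i=1}^3\Per(F_i';B)\leq\sum_{i=1}^3\Per(F_i;B).
\end{equation}
The sets $F_i$ divide $B$ into eight cells, indexed by $\{0,1\}^3$. The perimeter of a union of cells is the sum of the areas of the interfaces between the cells which belong to it and those which do not \cite[Theorem 4.17]{AFP}. On the right side of \eqref{E.three}, the interface of two cells is counted as many times as there are coordinates in which their indices differ. The four sets on the left side are the cells whose indices have an odd sum. So an interface is counted there twice if both its cells are odd, and at most once otherwise. Two distinct odd indices differ in two coordinates, and \eqref{E.three} follows.

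By assumption $F_i\setminus F_i'\Subset\Omega_i$, so that $\Per(F_i;B)\leq\Per(F_i';B)$. Hence $\Per(K)=0$, and $\vol(K)=0$ by \eqref{E.cheeger}.
\end{proof}

\section{Barriers at infinity}\label{S.barrier}

\begin{theorem}[Barrier Theorem]\label{T.barrier}
Let $C^-,C^+\subset\pain X$ be nonempty closed sets with $\Td(C^-,C^+)>2\pi$. They have open neighborhoods $W^-,W^+$ in $\ov X$ with the following property. If $A\subset W^-\cap X$ is a nonempty compact set and $F$ is a bounded subsolution in $X\setminus A$, then $\ov F\cap W^+=\emptyset$.
\end{theorem}

\begin{proof}
We first choose open sets $W_1^\pm\supset W_2^\pm\supset W_3^\pm\supset W^\pm$ of $\ov X$.

The closed sets $\widehat C^\pm=N_{\pi/2}(C^\pm)$ are at Tits distance greater than $\pi$. By (T2) there are neighborhoods $W_1^\pm$ of $\widehat C^\pm$ and a number $L$ such that
\begin{equation}\label{E.W1}
\text{every segment from $W_1^-$ to $W_1^+$ meets $B(o,L)$.}
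\end{equation}
If $q_i\to\xi\in\pain X$ and $[o,z_i]$ meets $B(q_i,L)$, then $z_i\to\xi$. Hence there are neighborhoods $W_2^\pm\subset W_1^\pm$ of $\widehat C^\pm$, disjoint from $B(o,2L+1)$, such that for $q,z\in X$
\begin{equation}\label{E.W2}
q\in W_2^\pm,\quad [o,z]\cap B(q,L)\neq\emptyset\quad\Longrightarrow\quad z\in W_1^\pm.
\end{equation}
By Lemma \ref{L.angle} and the compactness of $\ov X$, there are neighborhoods $W_3^\pm\subset W_2^\pm$ of $C^\pm$ and a number $D>0$ such that for $q,y\in X$
\begin{equation}\label{E.W3}
y\in W_3^\pm,\quad |q|\geq D,\quad d(q,y)\leq|y|+1\quad\Longrightarrow\quad q\in W_2^\pm.
\end{equation}
Let $\nu$ be the number of elements $g\in G$ with $|go|<D$. With the constants of Lemma \ref{L.growth}, fix an integer $\rho\geq1$ such that
\begin{equation}\label{E.rho}
c\,e^{\delta\rho}>2\nu(2\rho+1)\vol(M).
\end{equation}
Finally, let $W^\pm$ be neighborhoods of $C^\pm$, disjoint from $B(o,\rho)$, such that $B(x,\rho)\subset W_3^\pm$ for all $x\in W^\pm\cap X$.

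Now let $A$ and $F$ be as in the statement. A \emph{chain of length $m$} ending at $x\in X$ consists of elements $a_1,\dots,a_m\in G$ and signs $s_1,\dots,s_m$ such that, writing $p_j=a_jo$,
\begin{itemize}
\item[i)] $A\subset a_1W^{-s_1}$ and $x\in a_mW^{s_m}$;
\item[ii)] $p_{j+1}\in a_jW_2^{s_j}$ and $p_j\in a_{j+1}W_2^{-s_{j+1}}$ for $1\leq j<m$.
\end{itemize}

\medskip
\emph{Claim 1.} If a chain of length $m$ ends at $x$, then $d(A,x)\geq\rho+m$.

\smallskip
Take any $p_0\in A$. Then $p_{j-1}\in a_jW_2^{-s_j}$ for $1\leq j\leq m$; in particular $d(p_{j-1},p_j)\geq2L+1$. We show by descending induction that $x\in a_jW_1^{s_j}$. This holds for $j=m$. If it holds for $j$, then by \eqref{E.W1} the segment $[p_{j-1},x]$ meets $B(p_j,L)$. When $j\geq2$, condition ii) and \eqref{E.W2} now give $x\in a_{j-1}W_1^{s_{j-1}}$. Moreover, for each $j\geq1$ we obtain
$$
d(p_{j-1},x)\geq d(p_{j-1},p_j)+d(p_j,x)-2L\geq d(p_j,x)+1.
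$$
Since $d(p_m,x)\geq\rho$, Claim 1 follows.

\medskip
\emph{Claim 2.} If a chain of length $m$ ends at a point $x\in\ov F$, then a chain of length $2m$ ends at some point of $\ov F$.

\smallskip
Write $p=p_m$. By Claim 1, $F$ is a subsolution in $B(x,\rho)$. This ball is covered by $2\rho+1$ shells of the form $\{k\leq d(p,\cdot)<k+1\}$. By Lemma \ref{L.growth} and \eqref{E.rho}, one of them meets $F\cap B(x,\rho)$ in a set $T$ with $\vol(T)>2\nu\vol(M)$. Observe that $T\subset a_mW_3^{s_m}$.

For $y$ in a subset of $T$ of positive volume, there are more than $2\nu$ elements $g\in G$ with $gy\in T$. Among them we can choose successively $g_1,g_2,g_3$ such that
$$
d(g_i^{-1}p,g_j^{-1}p)\geq D\qquad\text{for }i\neq j,
$$
because each choice excludes only $\nu$ elements. As $G$ is countable, one triple serves for a set of points $y$ of positive volume. The three bounded sets $g_i^{-1}F$ are subsolutions in $X\setminus g_i^{-1}A$, and their intersection has positive volume. By Lemma \ref{L.three} there are $i\neq j$ such that $g_i^{-1}\ov F$ meets $g_j^{-1}A$. Setting $g=g_ig_j^{-1}$, we have found a point
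$$
x'\in\ov F\cap gA .
$$

We have $d(p,g^{\pm1}p)\geq D$. Furthermore $g$ sends the point $z=g_jy$ of $T$ to the point $z'=g_iy$ of $T$. Since $T$ lies in one shell,
\begin{align*}
d(gp,z')&=d(p,z)\leq d(p,z')+1,\\
d(g^{-1}p,z)&=d(p,z')\leq d(p,z)+1.
\end{align*}
Applying \eqref{E.W3} twice, after translation by $a_m^{-1}$, we get
\begin{equation}\label{E.link}
gp\in a_mW_2^{s_m}\qquad\text{and}\qquad p\in ga_mW_2^{s_m}.
\end{equation}
Consider the elements and the signs
$$
a_1,\dots,a_m,\ ga_m,\dots,ga_1;\qquad s_1,\dots,s_m,\ -s_m,\dots,-s_1 .
$$
Condition ii) for the middle pair is \eqref{E.link}. For the pairs of the second half it is the image under $g$ of condition ii) for the first half. Finally $x'\in gA\subset ga_1W^{-s_1}$. So this is a chain of length $2m$ ending at $x'$, and Claim 2 is proved.

\medskip
Suppose that there is a point $x\in\ov F\cap W^+$. The identity of $G$, with the sign $+$, is a chain of length one ending at $x$. By the two Claims, $\ov F$ contains points at distance at least $2^k$ from $A$ for every $k$. This is impossible, since $F$ is bounded.
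\end{proof}

\begin{remark}
The comparison of a minimizer with its own translates is a familiar device in three-dimensional topology, see \cite{FHS}. The loss of $\pi/2$ on each side of the bottleneck is in the spirit of the $\pi$-convergence of P. Papasoglu and E. Swenson \cite{PS}.
\end{remark}

\section{Area-minimizing hypersurfaces with prescribed asymptotic boundary}

\begin{definition}[Admissible sets and Problem $(P)$]
A closed set $\Gamma\subset\pain X$ is \emph{admissible} if its complement is the union of two disjoint nonempty open sets $U$ and $V$, each with boundary $\Gamma$. Problem $(P)$ asks for a set $E$, minimizing in $X$, such that $\pain E=U\cup\Gamma$ and $\pain(X\setminus E)=V\cup\Gamma$.
\end{definition}

For $n\geq3$, every closed connected topological hypersurface of $\pain X$ is admissible. We write $\ov U=U\cup\Gamma$ and $\ov V=V\cup\Gamma$. For $C\subset\pain X$, we denote by $\Cone(C)$ the union of the rays from $o$ to $C$, and we set $C_R=\Cone(C)\cap\partial B(o,R)$.

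\begin{theorem}[Existence in rank one]\label{T.main}
Let $M$ be a closed manifold of nonpositive curvature and rank one, and measure area with the lift of any Riemannian metric of $M$. For every admissible $\Gamma\subset\pain X$ there is an area-minimizing hypersurface $\Sigma=\partial E$ with the following properties.
\begin{enumerate}
\item Each point of $U\setminus N_{2\pi}(\Gamma)$ has a neighborhood $W$ in $\ov X$ with $W\cap X\subset E$. Each point of $V\setminus N_{2\pi}(\Gamma)$ has a neighborhood disjoint from $E$.
\item $\ov U\subset\pain E$ and $\ov V\subset\pain(X\setminus E)$.
\item $\Gamma\subset\pain\Sigma\subset N_{2\pi}(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=B(o,R)$. By the direct method there is a set $E_R$ which minimizes, among the sets $E\subset B$, the functional
$$
\Per(E;B)+\int_{\partial B}|1_E-1_{U_R}|=\Per(E)-2\int_{U_R}1_E+\area(U_R).
$$
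In the integrals, $1_E$ stands for the inner trace. The left side shows that $E_R$ is minimizing in $B$. The right side shows that it is a subsolution in $X\setminus\ov U_R$, because removing a set which stays away from $\ov U_R$ does not change the trace on $U_R$. The set $F_R=B\setminus E_R$ minimizes the same functional with $\ov V_R$ in place of $U_R$. Hence it is a subsolution in $X\setminus\ov V_R$. Along a sequence $R\to\infty$ the sets $E_R$ converge to a set $E$ which is minimizing in $X$.

Let $\xi\in U\setminus N_{2\pi}(\Gamma)$. Any Tits path from $\xi$ to $\ov V$ meets $\Gamma$, so $\Td(\xi,\ov V)>2\pi$. We apply Theorem \ref{T.barrier} to $C^-=\ov V$ and $C^+=\{\xi\}$. For large $R$ we have $\ov V_R\subset W^-$, and therefore $F_R\cap W^+=\emptyset$. In the limit $W^+\cap X\subset E$. The points of $V$ are treated in the same way, and Statement (1) follows.

The set $U\setminus N_{2\pi}(\Gamma)$ contains the isolated points of $U$, so it is dense in $\ov U$ by (T3). The same holds for $V$, and this gives Statement (2).

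A point of $\Gamma$ has a basis of neighborhoods whose intersections with $X$ are connected. By (2) each of them meets $E$ and its complement, hence meets $\Sigma$. Thus $\Sigma\neq\emptyset$ and $\Gamma\subset\pain\Sigma$. The other inclusion in (3) follows from (1).
\end{proof}

\begin{remark}
The set $N_{2\pi}(\Gamma)\setminus\Gamma$ contains no isolated point. So the closed set $N_{2\pi}(\Gamma)$ is nowhere dense. Moreover $N_{2\pi}(\Gamma)\setminus\Gamma$ is null for the Patterson--Sullivan measure, for which almost every point is isolated \cite{Ri}. If all the points of $\Gamma$ are isolated, then $E$ solves Problem $(P)$.
\end{remark}

\begin{corollary}[A characterization of rank one]\label{C.rank}
A closed manifold of nonpositive curvature and dimension at least two has rank one if and only if every nonempty open subset of the sphere at infinity of its universal cover contains the asymptotic boundary of an area-minimizing hypersurface.
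\end{corollary}

\begin{proof}
In higher rank the property fails by Theorem \ref{T.asymp}. In rank one, a nonempty open set $O$ contains an isolated point $\xi$. Let $D_r$ be the closed ball of radius $r$ about $\xi$ for the angle at $o$. By lower semicontinuity, the compact sets $N_{2\pi}(D_r)$ decrease to $\{\xi\}$ as $r\to0$, so one of them lies in $O$. Apply Theorem \ref{T.main} to the boundary of this $D_r$.
\end{proof}

We now turn to a class of manifolds for which the exceptional set disappears. For a Tits component $Z$, let $G_Z$ be its stabilizer in $G$. We say that $G_Z$ is \emph{small} if the number of $g\in G_Z$ with $|go|\leq r$ grows subexponentially in $r$. This does not depend on $o$.

\begin{theorem}\label{T.exact}
In the situation of Theorem \ref{T.main}, assume that the stabilizer of every Tits component is small. Then Problem $(P)$ has a solution $E$ for every admissible $\Gamma$. Moreover $\Sigma=\partial E$ satisfies $\pain\Sigma=\Gamma$ and lies within distance $b$ of $\Cone(\Gamma)$, where $b$ depends only on the two metrics of $M$.
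\end{theorem}

\begin{proof}
We begin with a uniform estimate.

\medskip
\emph{Claim.} There is a number $b$ such that, if $S\subset X$ is closed and star-shaped about some point, and $F$ is a bounded subsolution in $X\setminus S$, then $F$ lies within distance $b$ of $S$.

\smallskip
Otherwise there are such pairs $S_i,F_i$ for which the maximum $r_i$ of $d(\cdot,S_i)$ on $\ov F_i$ tends to infinity. Let $x_i$ be a point where it is attained, and let $S_i$ be star-shaped about $o_i$. Translating by $G$ and passing to a subsequence, we may assume that $x_i\to x\in X$, that $o_i\to\zeta\in\pain X$, and that $F_i$ converges to a subsolution $F$ in $X$. By Lemma \ref{L.growth}, $F$ has positive volume. Let $Z$ be the Tits component of $\zeta$.

Let us show that $\pain F\subset Z$. Take points $z_k\in F$ with $z_k\to\eta\in\pain X$. For fixed $k$, the point $z_k$ is a limit of points of $F_i$, and these are at distance at most $r_i=d(x_i,S_i)$ from $S_i$. So there are an index $i(k)\geq k$ and a point $y_k\in S_{i(k)}$ with
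$$
d(z_k,y_k)\leq d(x,y_k)+1 .
$$
We may assume that $y_k\to\sigma\in\pain X$. Lemma \ref{L.angle}, with base point $x$, gives $\Td(\eta,\sigma)\leq\pi/2$. The segments $[o_{i(k)},y_k]\subset S_{i(k)}$ leave every compact set, so $\Td(\zeta,\sigma)\leq\pi$ by (T2). Hence $\eta\in Z$.

If $g$ and $g'$ lie in different left cosets of $G_Z$, then $gZ\cap g'Z=\emptyset$, so $gF\cap g'F$ is bounded. By Lemma \ref{L.three}, translates of $F$ by elements of three different cosets meet in a null set. In other words, almost every $G$-orbit meets $F$ in a set contained in at most two $G_Z$-orbits. Fix $z\in\ov F$. If $y$ and $gy$ both lie in $B(z,\rho)$, then $d(z,gz)\leq2\rho$. Therefore
$$
\vol(F\cap B(z,\rho))\leq2\vol(M)\cdot\#\{g\in G_Z:\ d(z,gz)\leq2\rho\}.
$$
As $G_Z$ is small, this contradicts Lemma \ref{L.growth} for large $\rho$. The Claim is proved.

\medskip
We apply the Claim to the sets $E_R$ and $F_R$ from the proof of Theorem \ref{T.main}. In the limit, $E$ lies within distance $b$ of $\Cone(\ov U)$, and $X\setminus E$ lies within distance $b$ of $\Cone(\ov V)$. Together with Statement (2) of that theorem, this shows that $E$ solves Problem $(P)$. The closed ball of radius $b$ about a point of $\Sigma$ meets these two closed cones and is covered by them. Being connected, it meets their intersection $\Cone(\Gamma)$. So $\pain\Sigma\subset\Gamma$, and equality holds by Statement (3).
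\end{proof}

By a theorem of G. C. Hruska and B. Kleiner \cite[Theorem 1.2.1 and \S5]{HK}, $X$ has \emph{isolated flats} if and only if $G$ is hyperbolic relative to virtually abelian subgroups, and in that case every Tits component is a point or the boundary of a flat. Unless it is flat, such a manifold $M$ has rank one, since in higher rank the Tits boundary is connected. Examples are obtained by gluing hyperbolic manifolds of finite volume along their cusps, or by closing their cusps.

\begin{corollary}\label{C.flats}
If $M$ is not flat and $X$ has isolated flats, the conclusions of Theorem \ref{T.exact} hold.
\end{corollary}

\begin{proof}
Suppose first that the Tits component $Z$ bounds a flat of dimension $k\geq2$. Then $G_Z$ preserves the union of the flats with boundary $Z$, a closed convex set isometric to $\R^k\times Y$. The points of $\pain Y$ would be at Tits distance $\pi/2$ from $Z$. So $Y$ is bounded, and the orbits of $G_Z$ grow polynomially.

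Suppose now that $Z=\{\zeta\}$ and that $G_Z$ contains an element $g\neq1$, with axis $\gamma$. The angle at $\gamma(t)$ between $\zeta$ and $\gamma(\pm\infty)$ is periodic in $t$. It tends to $\min\{\Td(\zeta,\gamma(\pm\infty)),\pi\}$ as $t\to\pm\infty$ \cite[II.9.8]{BH}. So these two angles are constant. Their sum is $\pi$ and $\zeta$ is isolated, hence $\zeta$ is an end point of $\gamma$, say the attracting one.

For $a\in G_Z$ the distances $d(ag^jo,g^jo)$, $j\geq0$, are then bounded. Two of the elements $g^{-j}ag^j$ must coincide, so $a$ commutes with a nontrivial power of $g$. Thus $G_Z$ preserves the union $\R\times Y$ of the geodesics parallel to $\gamma$. Again $Y$ is bounded because $\zeta$ is isolated, and $G_Z$ is small.
\end{proof}

Finally we show that pieces of $\hd\times\R$ can obstruct Problem $(P)$ even in rank one. Here the area is that of the nonpositively curved metric. The obstruction is related to those found by B. Kloeckner and R. Mazzeo \cite{KM} in the geodesic boundary of $\hd\times\R$.

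\begin{proposition}\label{P.graph}
There are a closed graph manifold $M^3$ of nonpositive curvature and rank one, a point $\omega\in\pain X$ and a neighborhood $O$ of $\omega$ with the following property. If $\Gamma$ is a Jordan curve bounding an open disk $U$ with $\omega\in U$ and $\ov U\subset O$, then Problem $(P)$ has no solution.
\end{proposition}

\begin{proof}
We use the classical flip construction. Take a hyperbolic torus with one cusp, and write the metric of the cusp as $ds^2+e^{-2s}d\theta^2$, where $s\geq0$ and $\theta\in\R/\mathbb Z$. Replace $e^{-s}$ by a smooth positive convex function which equals $e^{-s}$ for $s\leq5$ and a constant $\ell$ for $s\geq6$. Cutting at $s=7$ we get a compact surface $S$. Glue two copies of $S\times(\R/\ell\mathbb Z)$ along their boundaries by exchanging the two circles. The result $M$ has nonpositive curvature.

Along a geodesic orthogonal to the gluing torus, a perpendicular parallel Jacobi field must be tangent to the circle factors of both pieces, so it vanishes. Thus $M$ has rank one.

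Let $Y$ be the universal cover of $S$. Its balls of radius $r$ have area at most $Ce^{\lambda r}$, for some $C,\lambda>0$. The space $X$ contains $Y\times\R$ as a convex subset. Fix $y_0\in Y$ and $0<\e<1/(2\lambda)$. Let $\omega$ be the upper end point of $\{y_0\}\times\R$, and let $O$ consist of the points seen from $(y_0,0)$ at an angle less than $\arctan\e$ with $\omega$.

Let $Y_0\subset Y$ be the preimage of $S\setminus\{s\geq4\}$. It is the complement in $\hd$ of a family of closed horoballs. Let $\beta$ be a Busemann function of $\hd$, so that $|\nabla\beta|=\Delta\beta=1$. We define a Lipschitz vector field on $Y_0$ by
$$
J=-\frac s4\,\partial_s+\Big(1-\frac s4\Big)\nabla\beta\quad\text{in the collars }\{0\leq s<4\},
$$
and by $J=\nabla\beta$ elsewhere. Then $|J|\leq1$, and along $\partial Y_0$ the field $J$ is the inner unit normal. In the collars $\diver J=3/4-\partial_s\beta/4$, so that $\diver J\geq1/2$ almost everywhere. We regard $J$ as a horizontal field on $Y_0\times\R$.

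Assume that $E$ solves Problem $(P)$. Since $\pain E\subset O$, the points $(y,t)$ of $E\cap(Y\times\R)$ outside a compact set satisfy $d(y,y_0)\leq\e t$. Put $Q_T=Y_0\times(-\infty,T)$ and $m(T)=\vol(E\cap Q_T)$. Then $E\cap Q_T$ is bounded, and
\begin{equation}\label{E.slow}
m(T)\leq C'Te^{\lambda\e T}\qquad\text{for large }T.
\end{equation}
Also $m(T)>0$ for large $T$, because $\omega\notin\pain(X\setminus E)$.

Let $w(T)$ be the area of the trace of $E\cap Q_T$ on $\partial Y_0\times\R$. Comparing $E$ with $E\setminus Q_T$, we find for almost every $T$
$$
\Per(E;Q_T)\leq w(T)+m'(T).
$$
The divergence theorem for $J$ on $E\cap Q_T$ gives
$$
\tfrac12\,m(T)\leq\Per(E;Q_T)-w(T).
$$
Hence $m'\geq m/2$. Since $\lambda\e<1/2$, this contradicts \eqref{E.slow}.
\end{proof}

\begin{remark}
Proposition \ref{P.graph} shows that $N_{2\pi}(\Gamma)$ cannot be replaced by $\Gamma$ in Theorem \ref{T.main}. We do not know the best constant. In view of (T2), it is natural to ask whether $2\pi$ can be lowered to $\pi$.
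\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{An1} M. T. Anderson, \emph{Complete minimal varieties in hyperbolic space}, Invent. Math. 69 (1982).

\bibitem{An2} M. T. Anderson, \emph{Complete minimal hypersurfaces in hyperbolic $n$-manifolds}, Comment. Math. Helv. 58 (1983).

\bibitem{Ba1} W. Ballmann, \emph{On the Dirichlet problem at infinity for manifolds of nonpositive curvature}, Forum Math. 1 (1989).

\bibitem{Ba2} W. Ballmann, \emph{Lectures on spaces of nonpositive curvature}, DMV Seminar 25, Birkh\"auser, 1995.

\bibitem{BL} V. Bangert and U. Lang, \emph{Trapping quasiminimizing submanifolds in spaces of negative curvature}, Comment. Math. Helv. 71 (1996).

\bibitem{BT} J. Berndt and H. Tamaru, \emph{Homogeneous codimension one foliations on noncompact symmetric spaces}, J. Differential Geom. 63 (2003).

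\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Br} R. Brooks, \emph{The fundamental group and the spectrum of the Laplacian}, Comment. Math. Helv. 56 (1981).

\bibitem{BS} K. Burns and R. Spatzier, \emph{Manifolds of nonpositive curvature and their buildings}, Publ. Math. IH\'ES 65 (1987).

\bibitem{CHR} J.-B. Casteras, I. Holopainen and J. Ripoll, \emph{Convexity at infinity in Cartan--Hadamard manifolds and applications to the asymptotic Dirichlet and Plateau problems}, Math. Z. 290 (2018).

\bibitem{Co} B. Coskunuzer, \emph{Asymptotic Plateau problem in $\hd\times\R$: tall curves}, Selecta Math. 24 (2018).

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. 71 (1983).

\bibitem{Gr1} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983).

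\bibitem{Gr2} M. Gromov, \emph{Foliated Plateau problem, Part I: minimal varieties}, Geom. Funct. Anal. 1 (1991).

\bibitem{HI} E. Heintze and H.-C. Im Hof, \emph{Geometry of horospheres}, J. Differential Geom. 12 (1977).

\bibitem{HK} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. 9 (2005); erratum, 13 (2009).

\bibitem{KL} B. Kleiner and U. Lang, \emph{Higher rank hyperbolicity}, Invent. Math. 221 (2020).

\bibitem{KM} B. Kloeckner and R. Mazzeo, \emph{On the asymptotic behavior of minimal surfaces in $\hd\times\R$}, Indiana Univ. Math. J. 66 (2017).

\bibitem{Ko} B. Kostant, \emph{On convexity, the Weyl group and the Iwasawa decomposition}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem{La} U. Lang, \emph{The asymptotic Plateau problem in Gromov hyperbolic manifolds}, Calc. Var. Partial Differential Equations 16 (2003).

\bibitem{Lo} L. Lov\'asz, \emph{Combinatorial problems and exercises}, North-Holland, 1979.

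\bibitem{PS} P. Papasoglu and E. Swenson, \emph{Boundaries and JSJ decompositions of CAT(0)-groups}, Geom. Funct. Anal. 19 (2009).

\bibitem{Ri} R. Ricks, \emph{Flat strips, Bowen--Margulis measures, and mixing of the geodesic flow for rank one CAT(0) spaces}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem{ST} R. Sa Earp and E. Toubiana, \emph{An asymptotic theorem for minimal surfaces and existence results for minimal graphs in $\hd\times\R$}, Math. Ann. 342 (2008).

\bibitem{Si} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.

\end{thebibliography}

\end{document}
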